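\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\ff}{\mathbf f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Nm}{Nm}

\title{Casoratian solitons of lattice eigenfunction equations\\ on curves of arbitrary genus}
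\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Shi, Zhang and Zhu recently expressed the elliptic $N$-solitons of Q3($\Delta$) through
Casoratians of eigenfunctions of the lattice potential KdV equation. We show that, for
$\Delta\neq0$, this is the simplest case of a construction that exists in every genus.
To a curve of genus $g$, either smooth or rational with $g$ nodes, we attach a quad equation
whose field is a second-order theta function, that is, a point of $\PP^{2^g-1}$.
For $g=1$ the equation is Q4 or Q3($\Delta$). For nodal curves we solve it by one Casoratian
of eigenfunctions of an arbitrary seed. For smooth curves we give a class of initial data, with
one free parameter per site, on which the equation is uniquely solvable and consistent around
the cube. We construct Casoratian $N$-solitons on theta-function backgrounds, and prove that on
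any finite rectangle they give the general solution in this class.

\begin{description}
\item[Keywords:] eigenfunction equation; Casoratian; elliptic soliton;
second-order theta function; Hecke modification; multidimensional consistency
\end{description}
\end{abstract}

\section{Introduction}\label{sec:1}

Suitable combinations of the solutions of a Lax pair satisfy closed nonlinear equations, called
eigenfunction equations. For the lattice potential KdV (lpKdV) equation these include
H3($\delta$) and Q3($\Delta$) of the Adler--Bobenko--Suris (ABS) list \cite{ABS,WZZZ}.
The field of Q3($\Delta$) is bilinear in eigenfunctions at two values of the spectral parameter.
In \cite{LSZZ}, Li, Shi, Zhang and Zhu combined this fact with a Darboux transformation and
evaluated the constant in the discrete Abel formula on an elliptic background. This gave
Casoratian elliptic $N$-solitons for Q3($\Delta$) and for several equations below it.

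Elliptic solitons of these equations had earlier been found in Cauchy matrix form \cite{NA}.
Adler's equation Q4 \cite{Adler} is not reached in \cite{LSZZ}; its solitons were constructed by
B\"acklund transformations in \cite{AHN,AN}. Finite-gap solutions of Q1 were studied in
\cite{XCN}. Recent extensions include a Boussinesq analogue of Q3 \cite{SZN} and elliptic
solutions of the elliptic lattice KdV system \cite{NSZ}. In all these works the parameters of the
equation lie on a curve of genus at most one.

Identifying the two spectral parameters of Q3 turns the spectral line into a nodal curve of
arithmetic genus one. Our aim is to replace it by a curve of any genus $g$, and to extend both the
equation and its Casoratian solutions. The field $\tau$ will belong to the $2^g$-dimensional space
of second-order theta functions of $z\in\CC^g$, and the equation is
\begin{equation}\label{Q}
\wt\tau(z+\ba)\,\wh\tau(z-\bb)\,\wh{\wt\tau}(z-\ba+\bb)
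-\wt\tau(z-\ba)\,\wh\tau(z+\bb)\,\wh{\wt\tau}(z+\ba-\bb)\equiv0\pmod{\tau(z)} .
\end{equation}
Here tilde and hat are the shifts in $n$ and $m$, and $2\ba,2\bb$ are the Abel images of two
points of the curve. We prove the following.
\begin{itemize}
\item For a rational curve with $g$ nodes, a Casoratian of order $N+2g$ of lpKdV eigenfunctions
solves \eqref{Q}, for every seed (Theorem \ref{thm:nodal}). The Q3($\Delta$) solitons of
\cite{LSZZ} with $\Delta\ne0$ are the case of $g=1$ and the elliptic seed.
\item For every smooth curve, \eqref{Q} has solutions with one free parameter per site of the
initial data. On these it determines the evolution uniquely, is consistent around the cube and has
the tetrahedron property (Theorems \ref{thm:hecke} and \ref{thm:CAC}).
\item Ramified double covers of the curve give backgrounds with Casoratian $N$-solitons. On a
finite rectangle, the solitons on any one background give the general solution in the preceding
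class (Theorems \ref{thm:sol} and \ref{thm:complete}).
\end{itemize}
The case $g\ge2$ is the subject of the paper. To our knowledge these lattice equations have not
been studied before.

Several ingredients are known. The shape of \eqref{Q} is that of the three-leg form of Q4
\cite{ABS,AS}, of the Bethe equations for zeros of elliptic tau functions \cite{KWZ}, and of
Krichever's trisecant condition for first-order theta functions \cite{Kri}. The use of rank two
bundles goes back to Krichever and Novikov \cite{KN}; see \cite{Kri02,MM} for higher genus.
Hecke modifications serve as B\"acklund transformations in \cite{LOZ}, and the lines they trace
among second-order theta functions are studied in \cite{OPP}. The proof of Lemma
\ref{lem:corner} is a variant of the addition formulae for matrix Szeg\H o kernels
\cite{Fay92,GP,Pol}.

Section \ref{sec:2} treats nodal curves, using only determinant calculus. Section \ref{sec:3}
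deals with solvability and consistency on smooth curves, and Section \ref{sec:4} with their
solitons. Section \ref{sec:5} contains conclusions. Auxiliary facts on determinants and theta
functions are gathered in Appendix \ref{app}.

\section{Eigenfunction equations with $2g$ spectral parameters}\label{sec:2}

\subsection{The quad equation}

Let $V$ be a finite-dimensional space of even entire functions on $\CC^g$. Congruences are taken
in the ring of entire functions. A \emph{solution} of \eqref{Q} is a family of nonzero elements
$\tau(n,m)\in V$ which satisfies \eqref{Q} at every corner of every quadrilateral, that is, also
after reversing either or both of the shifts. The equation is unchanged when any $\tau(n,m)$ is
rescaled, so the field takes values in $\PP(V)$. Written at one corner, it is linear in the field
at the opposite corner.

We shall always verify \eqref{Q} through a bilinear relation.

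\begin{lemma}\label{lem:bil}
Equation \eqref{Q} holds at a corner if, for some $U\in V$,
\begin{equation}\label{bil}
\wt\tau(z+\ba)\,\wh\tau(z-\bb)\equiv U(z)\,\wh{\wt\tau}(z+\ba-\bb)\pmod{\tau(z)} .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $z$ by $-z$ gives
$\wt\tau(z-\ba)\wh\tau(z+\bb)\equiv U(z)\wh{\wt\tau}(z-\ba+\bb)$. Hence both terms of \eqref{Q}
are congruent to $U(z)\wh{\wt\tau}(z+\ba-\bb)\wh{\wt\tau}(z-\ba+\bb)$.
\end{proof}

\subsection{Lax triplet and a generalized Abel formula}

Let $u$ be any solution of the lpKdV equation
$(u-\wh{\wt u})(\wh u-\wt u)=\alpha^2-\beta^2\neq0$. Its Lax triplet is \cite{WZZZ}
\begin{subequations}\label{lax}
\begin{align}
&\wt{\wt\phi}+(\wt{\wt u}-u)\wt\phi+\alpha^2\phi=\lambda\phi,\label{laxa}\\
&\wh{\wh\phi}+(\wh{\wh u}-u)\wh\phi+\beta^2\phi=\lambda\phi,\label{laxb}\\
&\wh\phi=\wt\phi-(\wh u-\wt u)\phi .\label{laxc}
\end{align}
\end{subequations}
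We write $T$ for the shift in $n$, so that \eqref{laxa} reads $\mathcal L\phi=\lambda\phi$ with
$\mathcal L=T^2+(\wt{\wt u}-u)T+\alpha^2$. From \eqref{laxb} and the hat shift of \eqref{laxc},
\begin{equation}\label{diag}
\wh{\wt\phi}=(\lambda-\beta^2)\phi+(u-\wh{\wt u})\wh\phi .
\end{equation}
A column $F$ of two eigenfunctions with the same $\lambda$ obeys the discrete Abel formula
$|F,\wt F|=\rho\,(\alpha^2-\lambda)^n(\beta^2-\lambda)^m$, with a constant $\rho$.

Let $\alpha^2,\beta^2$, $x_1,y_1,\dots,x_g,y_g$ and $\lambda_1,\dots,\lambda_N$ be pairwise
distinct, where $g\geq1$ and $N\geq0$. The nodal curve is the $\lambda$-line with $x_i$ and $y_i$
identified. Put $w_i=e^{z_i}$, and choose $a_i=e^{\ba_i}$, $b_i=e^{\bb_i}$ and $r_{ij}=r_{ji}$ with
\begin{equation}\label{param}
a_i^2=\frac{\alpha^2-y_i}{\alpha^2-x_i},\qquad
b_i^2=\frac{\beta^2-y_i}{\beta^2-x_i},\qquad
r_{ij}^2=\frac{(x_j-x_i)(y_j-y_i)}{(x_j-y_i)(y_j-x_i)} .
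\end{equation}
Let $V_0$ be spanned by the $2^g$ degenerate second-order theta functions
\begin{equation}
\Xi_I=\sum_{\epsilon\in\{\pm1\}^I}\ \prod_{i,j\in I,\ i<j}r_{ij}^{\epsilon_i\epsilon_j}
\prod_{i\in I}w_i^{\epsilon_i},\qquad I\subset\{1,\dots,g\}.
\end{equation}
They are even in $z$. For example, when $g=2$ the field is
\[
\tau=X_0+X_1\Big(w_1+\frac1{w_1}\Big)+X_2\Big(w_2+\frac1{w_2}\Big)
+X_{12}\Big(r_{12}w_1w_2+\frac{r_{12}}{w_1w_2}+\frac{w_1}{r_{12}w_2}+\frac{w_2}{r_{12}w_1}\Big).
\]

Any Laurent polynomial $P$ with exponents in $\{0,\pm1\}^g$ can be written as
$\sum_\epsilon X_\epsilon w^\epsilon\prod_{i<j}r_{ij}^{\epsilon_i\epsilon_j}$. It lies in $V_0$
exactly when $X_\epsilon$ is unchanged by reversing any one $\epsilon_i$. If $P_i^\pm$ denotes the
coefficient of $w_i^{\pm1}$, this condition is
\begin{equation}\label{crit}
P_i^+\big((w_j)_{j\ne i}\big)=P_i^-\big((r_{ij}^2w_j)_{j\ne i}\big),\qquad i=1,\dots,g.
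\end{equation}

Let $\phi_l$ be an eigenfunction at $\lambda_l$. Let $F_i$ and $G_i$ be columns of two independent
eigenfunctions at $x_i$ and $y_i$, with Abel constants $\rho_i,\rho_i'\neq0$. For constants
$v_1,\dots,v_g$, form the column of length $M=N+2g$
\begin{equation}
\ff(v)=(\phi_1;\ \dots;\ \phi_N;\ F_1+v_1G_1;\ \dots;\ F_g+v_gG_g)
\end{equation}
and the determinants
\begin{equation}
\cC(v)=\Cas(\ff):=|\ff,T\ff,\dots,T^{M-1}\ff|,\qquad
\cC^\sharp(v)=|\ff,\dots,T^{M-2}\ff,T^{M-2}\mathcal L\ff| .
\end{equation}
Choose constants $d_i$ with
\begin{equation}\label{d}
d_i^2=\frac{\rho_iR_i(x_i)}{\rho_i'R_i(y_i)},\qquad
R_i(\lambda)=\prod_{l=1}^N(\lambda_l-\lambda)\prod_{j\ne i}(x_j-\lambda)(y_j-\lambda).
\end{equation}
Substituting for $v$ after the determinants have been formed, we define
\begin{equation}\label{taunodal}
\tau[N]=\frac{\cC(v)}{w_1\cdots w_g},\qquad U[N]=\frac{\cC^\sharp(v)}{w_1\cdots w_g},\qquad
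v_i=d_i\,a_i^{-n}b_i^{-m}w_i .
\end{equation}
The next lemma takes the place of the Abel formula.

\begin{lemma}\label{lem:abel}
$\tau[N]$ and $U[N]$ belong to $V_0$ for all $n,m$.
\end{lemma}

\begin{proof}
Both determinants have degree at most two in each $v_i$. In $\cC$ set $v_i=0$ and replace the
columns $T^{j+2}\ff$ by $T^j(\mathcal L-x_i)\ff$, which is a unitriangular operation. The two rows
containing $F_i$ now vanish outside the first two columns. In the other rows of the new columns,
each eigenfunction has been multiplied by its value of $\lambda-x_i$. Hence the coefficient of
$v_i^0$ in $\cC$ is
\begin{equation}\label{abel0}
\rho_i(\alpha^2-x_i)^n(\beta^2-x_i)^m\prod_l(\lambda_l-x_i)\prod_{j\ne i}(x_j-x_i)^2\cdot
\cC^{(i)}\Big(\Big(\frac{y_j-x_i}{x_j-x_i}v_j\Big)_{j\ne i}\Big),
\end{equation}
where $\cC^{(i)}$ is the Casoratian of the remaining $M-2$ rows. In the same way the coefficient of
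$v_i^2$ is
\begin{equation}\label{abel2}
\rho_i'(\alpha^2-y_i)^n(\beta^2-y_i)^m\prod_l(\lambda_l-y_i)\prod_{j\ne i}(x_j-y_i)^2\cdot
\cC^{(i)}\Big(\Big(\frac{y_j-y_i}{x_j-y_i}v_j\Big)_{j\ne i}\Big).
\end{equation}
The substitution $w_j\to r_{ij}^2w_j$ takes the arguments in \eqref{abel0} to those in
\eqref{abel2}, and multiplies the prefactor in \eqref{taunodal} by $\prod_{j\ne i}r_{ij}^{-2}$.
By \eqref{param}, the powers depending on $n,m$ cancel in \eqref{crit}, and what remains is
\eqref{d}.

In $\cC^\sharp$ we may replace $\mathcal L$ by $\mathcal L-x_i$ or by $\mathcal L-y_i$. If $M=2$,
both extreme coefficients therefore vanish. If $M\ge3$, they are given by \eqref{abel0} and
\eqref{abel2} with the last column of $\cC^{(i)}$ shifted once more. So \eqref{crit} holds again.
\end{proof}

\subsection{Casoratian solutions}

\begin{theorem}\label{thm:nodal}
For every lpKdV seed $u$, every $g\geq1$ and every $N\ge0$, the Casoratian $\tau[N]$ in
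\eqref{taunodal} is a solution of \eqref{Q} with values in $V_0$, provided it is a nonzero
element of $V_0$ at each site.
\end{theorem}

\begin{proof}
Let $\mathbf g$ be obtained from $\ff(v)$ by dividing each eigenfunction by its value of
$\lambda-\beta^2$. Up to nonzero constant factors in the rows, $\mathbf g=\ff(v/b^2)$, the
division being componentwise. By \eqref{diag},
\[
\mathbf h:=T\wh{\mathbf g}=\ff+(u-\wh{\wt u})\wh{\mathbf g}.
\]
Using this relation and its shifts in column operations, we find
\begin{equation}\label{red}
\Cas(\wh{\mathbf g})=|\wh{\mathbf g},\ff,\dots,T^{M-2}\ff|,\qquad
\Cas(\mathbf h)=|\mathbf h,T\ff,\dots,T^{M-1}\ff| .
\end{equation}
Write $[\mathbf x,\mathbf y]=|\mathbf x,T\ff,\dots,T^{M-2}\ff,\mathbf y|$. The Pl\"ucker relation
gives
\[
[\mathbf h,\ff]\,[T^{M-1}\ff,T^M\ff]
=[\mathbf h,T^{M-1}\ff]\,[\ff,T^M\ff]-[\mathbf h,T^M\ff]\,[\ff,T^{M-1}\ff].
\]
Here $[\ff,T^{M-1}\ff]=\cC$ and $[T^{M-1}\ff,T^M\ff]=\pm\wt\cC$, while
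$[\ff,T^M\ff]\equiv\cC^\sharp$ modulo $\cC$. By \eqref{red},
$[\mathbf h,\ff]=\pm(u-\wh{\wt u})\Cas(\wh{\mathbf g})$ and
$[\mathbf h,T^{M-1}\ff]=\Cas(\mathbf h)$. Thus
\[
\pm(u-\wh{\wt u})\,\wt\cC(v)\,\wh\cC(v/b^2)\equiv\cC^\sharp(v)\,\wh{\wt\cC}(v/b^2)\pmod{\cC(v)} .
\]
Since $u-\wh{\wt u}\ne0$, this is \eqref{bil} with $U$ a multiple of $U[N]$. Lemmas \ref{lem:bil}
and \ref{lem:abel} give \eqref{Q} at the lower left corner of each quadrilateral.

For the other corners put $u^\circ(n,m)=u(-n,m)$ and
$\phi^\circ(n,m)=(\lambda-\alpha^2)^n\phi(-n,m)$. By \eqref{laxa},
\begin{equation}\label{refl}
\phi^\circ(n+1,m)=(\lambda-\alpha^2)^n\big(\wt\phi+(\wt u-T^{-1}u)\phi\big)(-n,m).
\end{equation}
Substitution shows that $(u^\circ,\phi^\circ)$ satisfies \eqref{lax}, with the same Abel
constants. A unitriangular column operation gives
$\cC=|\ff,T\ff,\mathcal L\ff,T\mathcal L\ff,\mathcal L^2\ff,\dots|$, where $\mathcal L$ multiplies
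each eigenfunction by its $\lambda$. From this form and \eqref{refl}, $\cC^\circ(n,m;v)$ is a
nonzero multiple of $\cC(-n,m;a^{2n}v)$. So $\tau^\circ(n,m)=\tau(-n,m)$ in $\PP(V_0)$.
By \eqref{laxc}, $T$ may be replaced by the hat shift in the same form of $\cC$, and the
reflection of $m$ is treated in the same way. The two reflections reach all four corners.
\end{proof}

\subsection{Elliptic solitons and Q3($\Delta$)}

Take $\alpha^2=\wp(a_0)$, $\beta^2=\wp(b_0)$ and $u=\zeta(\xi)-n\zeta(a_0)-m\zeta(b_0)$, where
$\xi=na_0+mb_0+\xi_0$. The Lam\'e eigenfunctions at $\lambda=\wp(k)$ are
\[
\varphi_\pm(k)=\Phi_{a_0}(\pm k)^n\Phi_{b_0}(\pm k)^m\Phi_\xi(\mp k),\qquad
\Phi_x(k)=\frac{\sigma(x+k)}{\sigma(x)\sigma(k)},
\]
and the column $\boldsymbol\varphi(k)=(\varphi_+,\varphi_-)^{\mathrm T}$ has Abel constant
$-\wp'(k)$ \cite{LSZZ}. Put $F_i=\boldsymbol\varphi(k_i)$ and $G_i=M_i\boldsymbol\varphi(q_i)$
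with $M_i\in GL_2(\CC)$ and $\wp'(k_i)\wp'(q_i)\ne0$. Then $\rho_i=-\wp'(k_i)$ and
$\rho_i'=-\wp'(q_i)\det M_i$, and Theorem \ref{thm:nodal} gives elliptic $N$-solitons for every
$g$.

Now let $g=1$, drop the index $i$, and normalize $\tau=X+w+w^{-1}$. With $\{a\}=a-a^{-1}$, the left
side of \eqref{Q} is congruent to $w-w^{-1}$ times
\[
\{a\}(X\wt X+\wh X\wh{\wt X})-\{b\}(X\wh X+\wt X\wh{\wt X})
-\{a/b\}\big(X\wh{\wt X}+\wt X\wh X+\{a\}\{b\}\big).
\]
Put $P=(\alpha^2-x)a$ and $Q=(\beta^2-x)b$. Then $\{a\}=(x-y)/P$, $\{b\}=(x-y)/Q$ and
$\{a/b\}=-(\alpha^2-\beta^2)(x-y)/(PQ)$. So \eqref{Q} is
\begin{equation}
P(X\wh X+\wt X\wh{\wt X})-Q(X\wt X+\wh X\wh{\wt X})
=(\alpha^2-\beta^2)\Big(\wt X\wh X+X\wh{\wt X}+\frac{(x-y)^2}{PQ}\Big).
\end{equation}
This is Q3($\Delta$), and rescaling $X$ gives any $\Delta\neq0$. By the Desnanot--Jacobi identity,
the middle coefficient of $\cC(v)$ is $\Cas(\phi_1,\dots,\phi_N)$ times the bilinear combination
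of transformed eigenfunctions used in \cite[Theorem 3.5]{LSZZ}. Formula \eqref{abel0} gives the
transformed Abel constant $\rho\prod_l(\lambda_l-x)$, which extends \cite[Theorem 3.2]{LSZZ} to
every seed.

\section{The equation on a smooth curve}\label{sec:3}

\subsection{Second-order theta functions and Q4}

Let $C$ be a smooth projective curve of genus $g\ge1$ with canonical bundle $K_C$. Fix canonical
cycles $A_k,B_k$, with normalized differentials $\omega=(\omega_k)$, period matrix $\Omega$ and
theta function $\theta$. From now on $V$ is the space of entire functions with
\begin{equation}\label{V}
\tau(z+\mathbf e_k)=\tau(z),\qquad
\tau(z+\Omega\mathbf e_k)=e^{-2\pi\ii\Omega_{kk}-4\pi\ii z_k}\tau(z).
\end{equation}
It has dimension $2^g$ and its elements are even. It contains
$\Theta_e(z):=\theta(z+e)\theta(z-e)$ for every $e\in\CC^g$.

Fix a point $c\in C$. Every marked point $p$ comes with a path from $c$, and we write
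$\bp=\frac12\int_c^p\omega$. The lattice parameters are distinct points $p_1,p_2\neq c$, and in
\eqref{Q} we take $\ba=\bp_1$, $\bb=\bp_2$.

For $g=1$ every element of $V$ is a multiple of $\theta_1(z+X)\theta_1(z-X)$, with $\theta_1$ the
odd theta function. Putting $z=X$ in \eqref{Q} gives
\[
\Psi(X,\wt X;\ba)=\Psi(X,\wh X;\bb)\,\Psi(X,\wh{\wt X};\ba-\bb),\qquad
\Psi(X,Y;\ba)=\frac{\theta_1(X+Y+\ba)\theta_1(X-Y+\ba)}{\theta_1(X+Y-\ba)\theta_1(X-Y-\ba)} .
\]
This is the three-leg form of Q4 \cite{ABS,AS}. For $g\ge2$ there are more equations than
unknowns, so we must first find initial data for which a solution exists.

\subsection{Solutions from Hecke modifications}

Let $L_z$ be the flat line bundle whose sections have multipliers $1$ along $A_k$ and
$e^{-2\pi\ii z_k}$ along $B_k$. The chosen paths trivialize it near the marked points. A ratio of
prime forms gives
\begin{equation}\label{twist}
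\cO(c-p)\cong L_{2\bp}.
\end{equation}
A rank two bundle $E$ with $\det E\cong K_C$ has a theta function $\tau_E\in V$, defined up to a
factor, which vanishes exactly where $H^0(E\otimes L_z)\ne0$ (Appendix \ref{app}).

At a point $p$ with local parameter $t$, consider the free rank two $\cO_p$-modules $\Lambda$ of
rational sections of $E$, and identify $\Lambda$ with $t^j\Lambda$. Two classes are
\emph{adjacent} if they have representatives $\Lambda\supset\Lambda'$ with
$\dim\Lambda/\Lambda'=1$. The relation is symmetric, because $\Lambda'\supset t\Lambda$. The
neighbours of $\Lambda$ correspond to the lines in $\Lambda/t\Lambda$, and the resulting graph is
a tree \cite{Serre}. Passing to a neighbour is a Hecke modification.

Choose a class at each of finitely many marked points $p_i$, so that the sum of their distances
from the stalks of $E$ is even. There are then representatives with
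$\det\Lambda_i=t^{\nu_i}\det E_{p_i}$ and $\sum\nu_i=0$. Let $F$ be the bundle with these stalks
which equals $E$ elsewhere, and put
\begin{equation}
F^\natural=F\otimes L_{-\sum\nu_i\bp_i}.
\end{equation}
By \eqref{twist}, $\det F^\natural\cong K_C$, and up to isomorphism $F^\natural$ depends only on
the classes.

\begin{lemma}\label{lem:corner}
Let $p_1,p_2,p_3$ be distinct points, and choose a neighbour of the stalk of $E$ at each. Let
$\tau_{ij}=\tau_{ji}$ be the theta function of the bundle $F^\natural$ obtained by moving to the
neighbours at $p_i$ and $p_j$. If $\tau_E$ and the $\tau_{ij}$ are nonzero, then
$(\tau,\wt\tau,\wh\tau,\wh{\wt\tau})=(\tau_E,\tau_{13},\tau_{23},\tau_{12})$ satisfies \eqref{Q}
with $\ba=\bp_1-\bp_3$ and $\bb=\bp_2-\bp_3$.
\end{lemma}

\begin{proof}
Write $\bp_{ij}=\bp_i-\bp_j$. Near $p_j$ take a local parameter $t_j$ and a frame $f_j,f_j'$ of
$E$ such that $f_j(p_j)$ spans the chosen line. Let $\ell_j(s)$ be the value at $p_j$ of the
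coefficient of $f_j'$ in $s$. When $\tau_E(z)\ne0$, both cohomology groups of $E\otimes L_z$
vanish. There is then a unique meromorphic section $s_j$ of $E\otimes L_z$ whose only principal
part is $f_j/t_j$. For all $i,j$, including $i=j$, put
\[
S_{ij}(z)=\tau_E(z)\,\ell_i(s_j).
\]
By Lemma \ref{lem:border} with one and with two borders, $S_{ij}$ is entire and
\begin{equation}\label{DJ}
S_{13}S_{32}\equiv S_{33}S_{12}\pmod{\tau_E}.
\end{equation}

Multiplication by $\exp(-2\pi\ii\int_{p_j}^p\omega_k)$ maps $L_z$ to $L_{z+\Omega\mathbf e_k}$ and
preserves the principal part $f_j/t_j$. So $\ell_i(s_j)$ is multiplied by
$\exp(-4\pi\ii(\bp_{ij})_k)$ under $z\to z+\Omega\mathbf e_k$, and it is unchanged under
$z\to z+\mathbf e_k$. Hence $S_{ij}(z-\bp_{ij})\in V$. In particular $S_{33}\in V$.

For $i\ne j$, allowing the principal part $f_j/t_j$ and imposing $\ell_i=0$ produces the bundle
$F$ with $\nu_i=1$ and $\nu_j=-1$. By Lemma \ref{lem:border}, $S_{ij}(z)$ has the same divisor as
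$\tau_{ij}(z+\bp_{ij})$. Their ratio is periodic, and so it is a nonzero constant. Thus \eqref{DJ}
is \eqref{bil}, and Lemma \ref{lem:bil} applies.
\end{proof}

We now allow $d$ lattice directions, with distinct points $p_1,\dots,p_d\ne c$. A \emph{Hecke
datum} consists of:
\begin{itemize}
\item a rank two bundle $E$ with determinant $K_C$;
\item for each $i$, a walk $\Lambda_i(n)$ in the tree at $p_i$, with $\Lambda_i(0)$ the class of
the stalk of $E$;
\item a neighbour $\Lambda_c(1)$ of the class $\Lambda_c(0)$ of the stalk at $c$.
\end{itemize}
To $\mathbf n\in\ZZ^d$ we assign the classes $\Lambda_i(n_i)$ and
$\Lambda_c(n_1+\dots+n_d\bmod2)$, and we put $\tau(\mathbf n)=\tau_{F^\natural}$.

Seen from any corner of an $(i,j)$-quadrilateral, the other three corners are obtained by moving
to neighbours at $\{p_i,c\}$, $\{p_j,c\}$ and $\{p_i,p_j\}$. Lemma \ref{lem:corner} therefore gives
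the following result.

\begin{theorem}\label{thm:hecke}
If the functions $\tau(\mathbf n)$ of a Hecke datum are nonzero, they solve \eqref{Q} in every
$(i,j)$-plane of $\ZZ^d$, with $\ba=\bp_i$ and $\bb=\bp_j$.
\end{theorem}

\subsection{Unique solvability and consistency around the cube}

It remains to show that the equation itself determines the evolution. Fix a finite box in $\ZZ^d$
with one corner at the origin. For large $r$ the bundle $E(rc)$ is globally generated, and so has
a nowhere vanishing section. Hence $E$ is an extension of $K_C(rc)$ by $\cO(-rc)$. These extensions
are parametrized by a vector space, and each choice of a neighbour adds a $\PP^1$-bundle. We obtain
irreducible families $\mathcal P_r$ of Hecke data on the box, and any finite set of data lies in
$\mathcal P_r$ for all large $r$. A \emph{general} datum means one in a suitable nonempty Zariski
open subset of $\mathcal P_r$, with $r$ large.

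\begin{theorem}\label{thm:CAC}
If $g\ge2$ and $C$ is hyperelliptic, assume that no $p_i$ is a Weierstrass point. For a general
Hecke datum on the box, all $\tau(\mathbf n)$ are nonzero and the following hold.

(i) At each corner of each quadrilateral, the linear equation \eqref{Q} for the opposite vertex
has exactly one solution in $\PP(V)$. In particular, the values on the coordinate axes determine
the solution on the whole box.

(ii) On each elementary cube, the three ways of computing the last vertex from the first vertex
and its three neighbours give the same result. The result is determined by the three neighbours
alone.

(iii) When one step of a walk is varied and the earlier steps are fixed, the new value on the
corresponding axis runs once through a projective line in $\PP(V)$. Thus the initial data contain
one free parameter per site.
\end{theorem}

\begin{proof}
The solutions $Y\in V$ of the equation in (i) correspond to the kernel of the linear map
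\[
(Y,W)\longmapsto
\wt\tau(z+\ba)\wh\tau(z-\bb)Y(z-\ba+\bb)-\wt\tau(z-\ba)\wh\tau(z+\bb)Y(z+\ba-\bb)-\tau(z)W(z),
\]
where $W$ is a theta function of order four. It is a Zariski open condition on $\mathcal P_r$ that
the four vertex functions be nonzero and that this kernel have dimension at most one. Any
configuration of Lemma \ref{lem:corner} can be placed at a given corner and extended to a datum on
the box, by prolonging the walks. As $\mathcal P_r$ is irreducible and there are finitely many
corners, it suffices to find one configuration with these properties.

Let $\cS$ be the theta characteristic belonging to $\theta$. Take
$E=\cS\otimes(L_e\oplus L_{-e})$ with $e$ general, and $f_j=(1,1)$. The components of $s_j$ are the
scalar Szeg\H o kernels \eqref{szego} at $z\pm e$. Up to constant factors we get
\begin{equation}\label{split}
\tau_E=\Theta_e,\qquad \tau_{ij}=\Theta_{e+\bp_{ij}}-\Theta_{e-\bp_{ij}} .
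\end{equation}
On the irreducible divisor $D=\{\theta(z+e)=0\}$ of the Jacobian,
\begin{equation}\label{restr}
\tau_{ij}(z\pm\bp_{ij})=\pm\,\theta(z+e\pm2\bp_{ij})\,\theta(z-e).
\end{equation}
None of these vanishes identically on $D$, since $2\bp_{ij}$ and $2e$ are not periods.

Let $Y$ be any solution and write $\bp=\bp_{12}$. Comparing on $D$ the equations for $Y$ and for
$\tau_{12}$, we obtain
\[
\eta:=\frac{Y(z+\bp)}{\theta(z+e+2\bp)}=-\frac{Y(z-\bp)}{\theta(z+e-2\bp)}\qquad\text{on }D.
\]
For $g\ge2$, Lemma \ref{lem:weil} shows that $\eta$ is holomorphic outside a set of codimension at
least two in $D$. Since $D$ is normal, $\eta$ is holomorphic on $D$. For $g=1$, $D$ is a point and
there is nothing to prove.

The function $\eta$ has the multipliers of $\theta(z-e)$, so it is a section of $\cO(D')|_D$, where
$D'=\{\theta(z-e)=0\}$. The bundle $\cO(D'-D)$ is a nontrivial element of $\mathrm{Pic}^0$ of the
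Jacobian, and hence has no cohomology \cite[\S8]{Mum}. So $\eta$ extends to the Jacobian, that is,
$\eta=\gamma\,\theta(z-e)$ with $\gamma$ constant. By \eqref{restr}, $Y-\gamma\tau_{12}$ is
divisible by both functions $\theta(z+e\pm\bp)$. Being even, it is also divisible by
$\theta(z-e\pm\bp)$. A nonzero second-order theta function cannot vanish on four distinct
translates of the theta divisor. Thus $Y=\gamma\tau_{12}$, which proves (i).

The first assertion of (ii) follows from (i) and Theorem \ref{thm:hecke}. For the second, note that
the three neighbours and the last vertex of an $(i,j,k)$-cube have the same class at $c$. They form
a configuration of Lemma \ref{lem:corner} for the points $p_i,p_j,p_k$, and the argument above
applies to it.

For (iii), take $p_3=c$. The function $S_{13}$ is linear in the covector $\ell_1$ which defines the
step. In the example, the resulting functions $\tau_{13}$ fill the span of $\Theta_{e+\bp_{13}}$
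and $\Theta_{e-\bp_{13}}$. So this linear map has rank two, which is again an open condition.
\end{proof}

\subsection{The role of Jacobians}

Equation \eqref{Q} makes sense for any Riemann matrix $\Omega$. However, solutions of the form
\eqref{split} exist only on Jacobians.

\begin{proposition}\label{prop:schottky}
Let $\Omega$ be indecomposable, and suppose that $4\ba$, $2\bb$, $2\ba-2\bb$ and $2e$ are not
periods. If \eqref{Q} holds for
\[
\tau=\Theta_e,\quad \wt\tau=\Theta_{e+\ba}+\gamma_1\Theta_{e-\ba},\quad
\wh\tau=\Theta_{e+\bb}+\gamma_2\Theta_{e-\bb},\quad
\wh{\wt\tau}=\Theta_{e+\ba-\bb}+\gamma_3\Theta_{e-\ba+\bb}
\]
with $\gamma_1\gamma_2\gamma_3\ne0$, then $\Omega$ is the period matrix of a curve.
\end{proposition}

\begin{proof}
Put $\Pi(Z)=\theta(Z+2\ba)\theta(Z-2\bb)\theta(Z-2\ba+2\bb)$ and $Z=z+e$. As in \eqref{restr},
equation \eqref{Q} gives $\Pi(Z)=\gamma\,\Pi(-Z)$ on $\{\theta(Z)=0\}$, with
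$\gamma=\gamma_1/(\gamma_2\gamma_3)$. This divisor is symmetric and irreducible, and $\Pi$ does not
vanish identically on it. So $\gamma^2=1$.

If $\gamma=1$, then $(\Pi(Z)-\Pi(-Z))/\theta(Z)$ is an odd element of $V$, and hence zero.
Comparing divisors, $2\ba$ is congruent to $-2\ba$, $2\bb$ or $2\ba-2\bb$, which is excluded.
Therefore $\Pi(Z)+\Pi(-Z)=0$ on the theta divisor. By \cite[Theorem 1.2(C)]{Kri}, this identity,
with $2\ba$ and $2\bb$ distinct and nonzero modulo periods, characterizes Jacobians among
indecomposable principally polarized abelian varieties.
\end{proof}

\section{Soliton solutions on a smooth curve}\label{sec:4}

\subsection{Backgrounds and eigenfunctions}

Let $\pi:\Gamma\to C$ be a double cover with $2h\ge2$ branch points, which include $c$ but not
$p_1,p_2$. Let $\iota$ be its involution and $\infty$ the point over $c$. The genus of $\Gamma$ is
$2g+h-1$. Following \cite[Ch.~V]{Fay}, take a canonical basis on $\Gamma$ consisting of a lift of
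the basis on $C$, the image of this lift under $\iota$, and $h-1$ pairs of anti-invariant cycles.
Split vectors accordingly as $Z=(Z',Z'',Z''')$, and put
\[
\pi^*z=(z,z,0),\qquad \Nm Z=Z'+Z''.
\]
Then $\pi^*L_z=L_{\pi^*z}$. Let $\vartheta$, $\cE$, $\cS_\Gamma$ and $\Omega_\Gamma$ be the theta
function, prime form, theta characteristic and period matrix of $\Gamma$. The periods of
$\pi^*\omega_k$ give $\pi^*\Omega\mathbf e_k=\Omega_\Gamma\pi^*\mathbf e_k$. The quasi-periodicity
of $\vartheta$ then shows that
\begin{equation}\label{inV}
z\mapsto\vartheta(\pi^*z+\xi)\quad\text{belongs to $V$ whenever }\Nm\xi=0 .
\end{equation}

Let $\cA$ be the Abel map of $\Gamma$ based at $\infty$. The path from $c$ to a marked point $p$
has two lifts starting at $\infty$. We denote their ends by $P^\pm$ and evaluate all multivalued
quantities along them. Then
\begin{equation}\label{AP}
\cA(P^\pm)=\pi^*\bp\pm\mathbf v(p),\qquad
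\mathbf v(p):=\tfrac12\big(\cA(P^+)-\cA(P^-)\big),\qquad \Nm\mathbf v(p)=0 .
\end{equation}
The analogue of the Lam\'e eigenfunction is the Baker--Akhiezer function
\begin{equation}
\psi(P)=\frac{\vartheta(Z+\cA(P))}{\vartheta(Z)\,\cE(P,\infty)}\,\chi_{n,m}(P),\qquad
\chi_{n,m}(P)=\Big(\frac{\cE(P,P_1^+)}{\cE(P,\infty)}\Big)^{n}
\Big(\frac{\cE(P,P_2^+)}{\cE(P,\infty)}\Big)^{m},
\end{equation}
where $Z=Z_0+n\cA(P_1^+)+m\cA(P_2^+)$. Half-differentials are evaluated in fixed local coordinates.

\subsection{Casoratian $N$-solitons}

Choose distinct points $k_1,\dots,k_N\in C$, different from $p_1,p_2$ and from the branch points.
Let $K_j^\pm$ be their preimages, and put $\bk=\frac12\sum_j\int_c^{k_j}\omega$. For constants
$(\rho_j^+,\rho_j^-)\neq(0,0)$ set
\begin{equation}\label{cond}
\ell_j(s)=\sum_\pm\rho_j^\pm\,\cE(K_j^\pm,\infty)^N s(K_j^\pm),\qquad \phi_j=\ell_j(\psi).
\end{equation}
Fix $\xi_0$ with $\Nm\xi_0=0$. As in \eqref{taunodal}, we substitute after forming the Casoratian:
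\begin{equation}\label{tausmooth}
\tau[N](z)=\vartheta(Z)\,\Cas(\phi_1,\dots,\phi_N)\Big|_{Z_0=\xi_0+\pi^*(z-n\ba-m\bb-\bk)} .
\end{equation}
Expanding the rows and using \eqref{fay} and \eqref{AP}, we get, up to a nonzero constant,
\begin{equation}\label{hirota}
\tau[N](z)=\sum_{\epsilon\in\{\pm\}^N}\ \prod_j\rho_j^{\epsilon_j}\chi_{n,m}(K_j^{\epsilon_j})
\prod_{i<j}\cE(K_i^{\epsilon_i},K_j^{\epsilon_j})\cdot
\vartheta\Big(\pi^*z+\xi+\sum_j\epsilon_j\mathbf v(k_j)\Big),
\end{equation}
where $\xi=\xi_0+n\mathbf v(p_1)+m\mathbf v(p_2)$. This expression is defined for every $\xi_0$,
and by \eqref{inV} it lies in $V$. The background is $\tau[0]=\vartheta(\pi^*z+\xi)$.

\begin{theorem}\label{thm:sol}
The functions $\tau[N]$ are those of a Hecke datum. Consequently they solve \eqref{Q}, provided
they are nonzero at each site.
\end{theorem}

\begin{proof}
Consider the line bundle
$\mathcal M=\cS_\Gamma\otimes L_{Z_0}\big((n+m)\infty-nP_1^+-mP_2^+\big)$ on $\Gamma$. Let
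$F(n,m;Z_0)\subset\pi_*(\mathcal M(N\infty))$ be the rank two bundle on $C$ defined by
$\ell_1=\dots=\ell_N=0$. Its Euler characteristic is zero.

Division by $\chi_{n,m}$ identifies $\mathcal M$ with $\cS_\Gamma\otimes L_Z$, and $\pi_*$
preserves sections and principal parts. So, in the notation of Appendix \ref{app},
$\mathfrak d(\pi_*\mathcal M)=\vartheta(Z)$. The function $T^j\psi$ is a meromorphic section of
$\mathcal M$. Its only pole is at $\infty$, of order $j+1$, with a nonzero leading coefficient
independent of $Z_0$. After a triangular column operation with constant determinant, Lemma
\ref{lem:border} gives
\begin{equation}\label{detF}
\mathfrak d\big(F(n,m;Z_0)\big)=\vartheta(Z)\,\Cas(\phi_1,\dots,\phi_N)
\end{equation}
as functions of $Z_0$.

Put $F(n,m)=F(n,m;\xi_0-\pi^*\bk)$. The paths to $K_j^+$ and $K_j^-$ have the same projection, so
the conditions \eqref{cond} are compatible with tensoring by $L_z$. By \eqref{detF},
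\begin{equation}\label{detF2}
\tau[N](z)=\mathfrak d\big(F(n,m)\otimes L_{z-n\ba-m\bb}\big).
\end{equation}

Write $F(0,0)=E'\otimes L_e$ with $\det E'\cong K_C$. For general $\xi_0$ and $\rho_j^\pm$, the
function \eqref{hirota} is nonzero at the origin. It has the same divisor as $\tau_{E'}(z+e)$, so
translation by $e$ preserves the line bundle defined by \eqref{V}. Hence $2e$ is a period and
$\det F(0,0)\cong K_C$. By continuity this holds for all values of the parameters.

Finally, the stalks of $F(n,m)$ at $p_1$ and $p_2$ depend only on $n$ and $m$ respectively, and
they form walks. Since $\pi^*c=2\infty$, the class at $c$ alternates between two adjacent classes.
This is a Hecke datum with $E=F(0,0)$, and \eqref{detF2} says that $\tau[N]$ is the theta function
of $F(n,m)^\natural$. Theorem \ref{thm:hecke} completes the proof.
\end{proof}

\subsection{Completeness of the solitons}

The converse also holds, so the solutions in Theorem \ref{thm:CAC} with $d=2$ can be described
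without vector bundles.

\begin{theorem}\label{thm:complete}
Fix a background $(\Gamma,\xi_0)$ and a rectangle $0\le n\le n_0$, $0\le m\le m_0$. Take any Hecke
datum whose walks never retrace a step; a general datum has this property. Then there are $N$,
points $k_j$ with paths, and constants $\rho_j^\pm$ such that the functions $\tau(n,m)$ of the
datum agree with \eqref{tausmooth} on the rectangle, up to nonzero factors.
\end{theorem}

\begin{proof}
Let $E$ be the bundle of the datum, and let $E_0=\pi_*(\cS_\Gamma\otimes L_{\xi_0})$ be that of the
background. A walk from $\Lambda$ which never retraces a step has the form
$\Lambda(j)=\cO_pf+t^j\Lambda$, with $f\in\Lambda\setminus t\Lambda$ \cite[Ch.~II, \S1]{Serre}.
The walks of the background have this form too, because $\pi$ is unramified over $p_1,p_2$. So
there are local isomorphisms $E\to E_0(rc)$ at $p_1,p_2,c$ which match the two walks and the two
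neighbours at $c$. Only their jets of orders $n_0$, $m_0$ and $0$ matter.

For large $r$, the global homomorphisms $\mu:E\to E_0(rc)$ with these jets form a nonempty affine
space, which maps onto the space of $1$-jets at every other point of $C$. The $1$-jets of
$2\times2$ matrices whose determinant vanishes to second order form a set of codimension two. Since
$C$ has dimension one, $\det\mu$ has only simple zeros for general $\mu$. We may also assume that
they avoid the branch points.

As $\det\mu$ is a section of $\cO(2rc)$, it has $N=2r$ zeros $k_j$. The subsheaf $\mu(E)$ of
$E_0(rc)=\pi_*(\cS_\Gamma\otimes L_{\xi_0}(N\infty))$ is defined by one linear condition in the
fibre at each $k_j$, and such a condition has the form $\ell_j=0$ with $\ell_j$ as in \eqref{cond}.
By Abel's theorem $2\bk$ is a period, so we can make $\bk=0$ by changing the path to $k_1$. Then
$\mu$ identifies the given datum with the one in the proof of Theorem \ref{thm:sol}.
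\end{proof}

\subsection{Elliptic solitons in genus two}

Every curve of genus two admits backgrounds built from elliptic curves. Write $C$ as
$y^2=f_1(x)f_2(x)$ with cubics $f_1,f_2$, and let $c=(x_0,y_0)$ with $y_0\ne0$. Define $\Gamma$ by
adjoining $\eta_1=\sqrt{(x-x_0)f_1(x)}$. This cover is branched exactly at $(x_0,\pm y_0)$, so
$\Gamma$ has genus four. With $\eta_2=(x-x_0)y/\eta_1$, it maps to the two elliptic curves
\[
\eta_1^2=(x-x_0)f_1(x),\qquad \eta_2^2=(x-x_0)f_2(x).
\]
The anti-invariant holomorphic differentials are spanned by $dx/\eta_1$ and $dx/\eta_2$. Hence the
Prym variety, on which $\xi$ moves, is isogenous to the product of these curves. The ratios of the
four components of $\tau[0]$ are therefore algebraic in elliptic functions of two phases linear in
$n,m$. Formula \eqref{hirota} gives the $N$-solitons on this background.

\section{Conclusions}\label{sec:5}

We have placed Q3($\Delta$) and Q4 in a family of quad equations \eqref{Q} attached to curves of
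arbitrary genus, and extended the Casoratian solitons of \cite{LSZZ} to the whole family. For nodal
curves the Abel formula becomes the statement that a Casoratian is a second-order theta function.
For smooth curves the equation determines a multidimensionally consistent evolution on general
Hecke data, and on finite rectangles the resulting solutions are Casoratian solitons.

Some questions remain open. For $g\ge2$ we have not classified the solutions of \eqref{Q} that do
not come from Hecke data. Unique solvability for $g\geq2$ has been proved only for smooth curves.
We have also not treated cuspidal curves, which should give the analogues of Q2 and Q1($\Delta$),
nor an analogue of H3($\delta$).

\appendix
\section{Determinants and theta function formulae}\label{app}

Let $E_z$ be a holomorphic family of bundles on a curve, with Euler characteristic zero. For an
effective divisor $H$ of large degree, the principal part map
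\[
\Phi(z):H^0(E_z(H))\longrightarrow H^0(E_z(H)|_H)
\]
is locally a square holomorphic matrix with kernel $H^0(E_z)$. Its determinant $\mathfrak d(E_z)$
is independent of all choices up to a nowhere vanishing holomorphic factor. Equalities involving
$\mathfrak d$ are understood in this sense.

By Riemann's theorem, $\mathfrak d(\cS\otimes L_z)=\theta(z)$ for a certain theta characteristic
$\cS$. If $E$ has rank two and determinant $K_C$, then $\mathfrak d(E\otimes L_z)=\tau_E(z)$ for an
element $\tau_E\in V$, possibly zero. In an algebraic family, $\tau_E$ can locally be chosen to
depend algebraically on $E$ \cite{Bea}.

\begin{lemma}\label{lem:border}
Suppose $\mathfrak d(E_z)\not\equiv0$. Let $E_z'\supset E_z$ be a bundle obtained by allowing $k$
independent principal parts at fixed points, and let $s_1,\dots,s_k$ be the global sections of
$E_z'$ with these principal parts. Let $\ell_1,\dots,\ell_k$ be linear forms in Laurent
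coefficients at fixed points, all data being holomorphic in $z$. Then
$\mathfrak d(E_z)\det(\ell_i(s_j))$ is holomorphic. If the conditions $\ell_i=0$ define a subsheaf
$E_z''\subset E_z'$ of colength $k$, this function is $\mathfrak d(E_z'')$.
\end{lemma}

\begin{proof}
Take $H$ away from the fixed points. Consider the determinant of the map
\[
H^0(E_z'(H))\longrightarrow H^0(E_z(H)|_H)\oplus\CC^k
\]
given by the principal part on $H$ and by $(\ell_i)$. It is holomorphic in $z$. A basis of
$H^0(E_z(H))$ together with $s_1,\dots,s_k$ differs from a holomorphic basis by a unitriangular
change. In this basis the map is block triangular, with determinant
$\det\Phi\cdot\det(\ell_i(s_j))$. In the second case, for large $H$ the map $(\ell_i)$ is onto
$\CC^k$ with kernel $H^0(E_z''(H))$. So the same determinant is $\mathfrak d(E_z'')$.
\end{proof}

With $\cE$ the prime form of $C$, the scalar Szeg\H o kernel
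\begin{equation}\label{szego}
\frac{\theta(z+\int_q^p\omega)}{\theta(z)\,\cE(q,p)}
\end{equation}
is, as a function of $p$, the section of $\cS\otimes L_z$ with a single simple pole, at $q$, of
residue one.

On $\Gamma$, let $s_1,\dots,s_N$ be meromorphic sections of $\cS_\Gamma\otimes L_Z$. Suppose that
the only pole of $s_j$ is at $\infty$, of order $j$, with a leading coefficient independent of $Z$.
The confluent case of Fay's determinant identity \cite[Corollary 2.19]{Fay} reads
\begin{equation}\label{fay}
\vartheta(Z)\det\big(s_j(P_i)\big)=\mathrm{const}\cdot\vartheta\Big(Z+\sum_i\cA(P_i)\Big)
\frac{\prod_{i<j}\cE(P_i,P_j)}{\prod_i\cE(P_i,\infty)^N},
\end{equation}
where the constant is nonzero and independent of $Z$ and of the $P_i$.

The theta divisor of a Jacobian is irreducible, and its singular locus has dimension at most $g-3$
\cite{ACGH}. Being a hypersurface, it is therefore normal. The last lemma follows from Weil's
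classical decomposition of the intersection of two translates.

\begin{lemma}\label{lem:weil}
Let $g\ge2$, $p\ne q$ and $h^0(2p)=h^0(2q)=1$. Then the common zeros of
$\theta(Z+\int_q^p\omega)$ and $\theta(Z-\int_q^p\omega)$ on $\{\theta(Z)=0\}$ have codimension at
least two in this divisor.
\end{lemma}

\begin{proof}
Identify the divisor with the set of effective classes $L$ of degree $g-1$. Define the irreducible
sets $W_p=\{h^0(L-p)>0\}$ and $W_p^*=\{h^0(K_C-L-p)>0\}$, of dimension $g-2$.

Suppose that $L$ and $L+q-p$ are effective. If $h^0(L+q)\ge2$, then $L\in W_q^*$ by Riemann--Roch.
Otherwise the unique effective divisor in $|L+q|$ contains $p$, and so $L\in W_p$. Thus the two
zero sets lie in $W_p\cup W_q^*$ and $W_q\cup W_p^*$ respectively.

A general point of $W_p$ is $L=p+D$, with $D$ a general effective divisor of degree $g-2$. It has
$h^0(L)=1$, so $L\notin W_q$. Since $h^0(K_C-2p)=g-2$, we have $h^0(K_C-2p-D)=0$, so
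$L\notin W_p^*$. Applying $L\mapsto K_C-L$ and exchanging $p$ and $q$ shows that a general point of
$W_q^*$ also lies outside $W_q\cup W_p^*$.
\end{proof}

\end{document}
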